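\documentclass[onecolumn]{aastex631}
\usepackage{amsmath}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\uv}[1]{\hat{\boldsymbol{#1}}}

\begin{document}

\title{Spin Orientation as a Sixth Matching Condition for Identifying Hierarchical Triple Mergers with Third-generation Ground-based Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hierarchical triple merger (HTM) is a pair of observed black hole (BH) mergers in which the remnant of the first takes part in the second.
Existing searches match at most five quantities: two sky coordinates, the distance, and the mass and spin magnitude of the remnant.
We show that there is a sixth condition.
The spin axis produced by the first merger must lie on a cone about the total angular momentum of the second, and the second waveform fixes the opening angle.
From the orbit-averaged post-Newtonian equations of an isolated binary, we derive closed-form limits on this angle that need no knowledge of the eccentricity.
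For a $20+10\,M_\odot$ example with a delay of one year, the half-width is $0.035$--$0.075$ rad, plus an allowance for aberration.
The condition can be added to any search with a prescribed loss of true pairs, and we bound the fraction of false pairs that survive.
In a Gaussian benchmark with isotropic axes and a total angular tolerance of $0.1$ rad, it gives at least four times fewer false alarms than the optimal five-parameter test at $70\%$ completeness.
At equal false-alarm probability, it raises the completeness from $70\%$ to at least $90\%$.
The parameters of the false positive examined by Gao et al.\ (2024) miss the cone by about $0.6$ rad or more.
All results are analytic.
\end{abstract}

\keywords{Gravitational wave sources (667); Compact objects (288)}

\section{Introduction}

Gravitational wave (GW) catalogs now contain hundreds of binary BH mergers, and some of the merging BHs may themselves be merger remnants.
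If a binary merges while bound to a third BH, its remnant can merge again within a few years, so that both signals are recorded \citep{Samsing19}.
Such a hierarchical triple merger (HTM) lets us measure one BH twice.
This allows a test of the area theorem \citep{Tang23} and constrains the orbit of the parent triple \citep{Heinze26}.
No association has been established so far.
A recent candidate is the pair GW230729\_082317 and GW231118\_005626 \citep{Gao26}.

The main obstacle is chance coincidence.
\citet{Veske20,Veske21} ranked pairs by a likelihood ratio built from localizations, masses and spins, taking the spin directions to be random.
For third-generation (3G) detectors, \citet{Gao24} proposed a screen based on the Bhattacharyya coefficient, followed by joint parameter estimation (JPE).
In a mock catalog of about $10^4$ events, their screen kept 7 of 10 HTMs along with 16 false pairs.
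In the related search for lensed signals, population-informed Bayes factors can now be obtained from single-event posteriors \citep{Barsode25}.
Refinements of the statistic, however, cannot pass the Neyman--Pearson limit set by the information that it uses \citep{Neyman33}.
The HTM searches above link two events through at most five shared quantities.

The spin of a BH also has a direction, and several known facts suggest that it can be followed from one merger to the next.
The remnant spin points nearly along the total angular momentum of its parent binary \citep{Barausse09}.
The direction of the total angular momentum changes little during an inspiral \citep{Apostolatos94,Kesden10}, apart from transitional precession and nutational resonances \citep{Zhao17}.
Spin tilts can be traced back to large separations \citep{Gerosa15,JM22}, although an unmeasured eccentricity is then a source of systematic error \citep{Fumagalli23}.
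\citet{Heinze26} model the orbit between the two mergers without spins and mention orientations as a possible extension.
To our knowledge, the relative orientation of two events has not been used to decide whether they are associated.

In this work, we turn that orientation into a matching condition with explicit error bounds that are uniform in the eccentricity.
We then prove how much it reduces the false alarms of an arbitrary search, including the optimal five-parameter one, and how much it adds to the JPE evidence.
Finally, we apply it to the example pairs of \citet{Gao24}.
We set $G=c=1$ and give angles in radians.

\section{Method}

\subsection{Modeling the interval between the mergers}\label{sec:model}

The first merger occurs at $t=0$ and leaves a binary made of the remnant (body 1) and the tertiary (body 2).
Let $M=m_1+m_2$, $\eta=m_1m_2/M^2$, $\mu_i=M/m_i$, and $q=m_2/m_1$, which may exceed one.
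The spins have magnitudes $S_i=\chi_im_i^2$, with $\chi_1>0$.
For semimajor axis $a$ and eccentricity $e$, we define $v=[M/(a(1-e^2))]^{1/2}$.
The orbital angular momentum then has magnitude $L=m_1m_2/v$, and $\vc J=\vc L+\vc S_1+\vc S_2$.

We assume that this binary is isolated.
It obeys the orbit-averaged second post-Newtonian precession equations \citep{Racine08} with quadrupole radiation reaction \citep{Peters64}.
Rearranging Equations (9)--(14) and (19)--(21) of \citet{Fumagalli23} gives
\begin{equation}
\dot{\vc S}_i=\omega(\vc J+h\mu_i\vc L)\times\vc S_i,\qquad
\dot{\uv L}=\omega(\vc J+h\mu_1\vc S_1+h\mu_2\vc S_2)\times\uv L,\qquad
\dot L=-\gamma L,
\label{eq:eom}
\end{equation}
where
\begin{equation}
\omega=\frac{v^6(1-e^2)^{3/2}}{2M^3},\qquad
\gamma=\frac{32\eta}{5M}v^8(1-e^2)^{3/2}f,\qquad
f=1+\frac78e^2,\qquad h=3(1-\chi_{\rm eff}v),
\end{equation}
and $M^2\chi_{\rm eff}=(\mu_1\vc S_1+\mu_2\vc S_2)\cdot\uv L$.
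These equations imply $\dot{\vc J}=-\gamma\vc L$ and $\dot v=\gamma v$.
The eccentricity obeys
\begin{equation}
\frac{d\ln e}{d\ln v}=-\frac{19}{6}\,\frac{1+121e^2/304}{1+7e^2/8}\in\left[-\frac{19}{6},-\frac{85}{36}\right].
\label{eq:ecc}
\end{equation}
Since $85/36>7/3$, we have
\begin{equation}
e^2\le e_0^2\,(v_0/v)^{14/3},
\label{eq:edecay}
\end{equation}
where the subscript $0$ refers to $t=0$.

Following \citet{Heinze26}, we identify the source-frame delay $\tau$ with the Peters lifetime, which is the time at which $v$ diverges.
We also require the initial orbital period to be at most $\tau$, since orbit averaging is otherwise meaningless.
The initial orbit and spin directions are arbitrary in all other respects.
They therefore include whatever the recoil and mass loss of the first merger have done to the orbit.

The second waveform measures the binary at a reference time, when $v=v_r\ge v_0$.
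It gives the direction $\uv J_r$, the tilts $\theta_1$ and $\theta_2$ of the spins from $\vc L$, and the angle $\theta_{12}$ between the spins.
We require
\begin{equation}
v_r\le\frac13,\qquad
\sigma\equiv\frac{S_1+S_2}{L_r}=\left(\frac{\chi_1}{q}+q\chi_2\right)v_r\le\frac12 .
\label{eq:domain}
\end{equation}
The second inequality excludes transitional precession.

The first waveform gives the direction $\vc k$ of the remnant spin.
We assume that, without noise, $\vc k$ lies within an angle $\beta$ of $\vc S_1(0)$.
The allowance $\beta$ is an input that covers two effects.
One is the error of the remnant model, about $0.004$ at the 95th percentile for the surrogate of \citet{Varma19} within its training range.
The other is aberration.
To first order, it is at most the relative speed of the two binaries, which is below $(m_2/M)\sqrt{2M/r_0}+v_{\rm kick}$ for a bound tertiary at distance $r_0$.
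This is less than $0.02$ for $m_2/M=1/3$, $r_0\ge10^3M$ and $v_{\rm kick}\le10^3\,{\rm km\,s^{-1}}$.

\subsection{The cone condition}\label{sec:cone}

The new observable is the angle $\vartheta=\angle(\vc k,\uv J_r)$.
We bound it using only $\beta$, the delay, and the intrinsic parameters of the second merger.
Define
\begin{equation}
v_-=\left(\frac{5M}{256\eta\tau}\right)^{1/8},\qquad
v_+=\min\left\{v_r,\ \left[\frac{5}{64\eta}\left(\frac{M^2}{2\pi\tau^2}\right)^{1/3}\right]^{1/7}\right\}.
\label{eq:vpm}
\end{equation}
Let $[\theta_-,\theta_+]$ be the set of $\theta\in[0,\pi]$ that satisfy both
\begin{align}
\left|\cos\theta-\cos\theta_1-\frac{q\chi_2}{\chi_1}\cos\theta_2\right|&\le\frac{q\chi_2}{\chi_1},\label{eq:tiltA}\\
\left|\cos\theta-\cos\theta_1-\frac{q\chi_2v_r}{1-q}\cos\theta_{12}\right|&\le\frac{q\chi_2v_r}{|1-q|},\label{eq:tiltB}
\end{align}
with the second inequality omitted for $q=1$.
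Put $\bar c_i=[1+3\mu_i(1-v_r)]^{-1}$ and $\lambda=\bar c_1\chi_1/q+\bar c_2q\chi_2$.
Define the angles $\zeta\in[0,\pi/2]$ and $D\in[0,\pi]$ by
\begin{equation}
\sin\zeta=\frac{q\chi_2v_+}{1-\chi_1v_+/q},\qquad
2\sin\frac D2=\min\left\{2,\ \frac{34\lambda(v_r^4+4v_+^4)+\chi_1\chi_2v_r^2/6}{(1-\sigma)^2}\right\}.
\label{eq:D}
\end{equation}
Finally, let $A(\theta,v)=\arg(e^{i\theta}+\chi_1v/q)$.

\medskip\noindent\textbf{Result 1.}
\emph{Every HTM described by Section~\ref{sec:model} satisfies $\Theta_{\min}\le\vartheta\le\Theta_{\max}$, where}
\begin{equation}
\Theta_{\min}=A(\theta_-,v_+)-\zeta-D-\beta,\qquad
\Theta_{\max}=A(\theta_+,v_-)+\zeta+D+\beta .
\label{eq:cone}
\end{equation}

We clip this interval to $[0,\pi]$ and call its half-width $\delta$.
For $q\ne1$ and $v_r,\beta\to0$, it shrinks to the point $\vartheta=\theta_1$.
The proof takes four steps.

\medskip\noindent\emph{Step 1: the initial orbit.}
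The lifetime is $\tau=\int_{v_0}^\infty dv/(\gamma v)$.
Because $(1-e^2)^{3/2}f\le1$, we have $\tau\ge5M/(256\eta v_0^8)$, and so $v_0\ge v_-$.

For the opposite bound, set $y=(v_0/v)^4$ and $j=\sqrt{1-e_0^2}$.
Equation~(\ref{eq:edecay}) gives $e^2\le e_0^2y$.
Using $f\ge1$, and then $y\le1$ in the numerator, we find
\begin{equation}
\tau\le\frac{5M}{128\eta v_0^8}\int_0^1\frac{y\,dy}{(1-e_0^2y)^{3/2}}
\le\frac{5M}{128\eta v_0^8}\,\frac{2}{j(1+j)}
\le\frac{5M}{64\eta v_0^8\,j}.
\end{equation}
The initial period is $2\pi M/(v_0j)^3\le\tau$, so $1/j\le v_0[\tau/(2\pi M)]^{1/3}$.
Substituting this gives $v_0\le v_+$.

\medskip\noindent\emph{Step 2: the initial tilt.}
Let $x_i=\vc S_i\cdot\uv L$, $s=\vc S_1\cdot\vc S_2$ and $T=\uv L\cdot(\vc S_1\times\vc S_2)$.
The terms containing $\vc J$ in Equation~(\ref{eq:eom}) describe a common rotation and drop out of scalar products.
This leaves
\begin{equation}
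\dot x_1=\omega h\mu_2T,\qquad \dot x_2=-\omega h\mu_1T,\qquad
\dot s=\omega hL(\mu_1-\mu_2)T=-(1-q)L\dot x_1 .
\label{eq:scalars}
\end{equation}
The first two relations express the known conservation of $\chi_{\rm eff}$.
Thus $\chi_1\cos\theta_1+q\chi_2\cos\theta_2$ has the same value at $t=0$ as at the reference time.
Since $|\cos\theta_2(0)|\le1$, the initial tilt $\theta=\theta_1(0)$ satisfies Equation~(\ref{eq:tiltA}).

The third relation is equivalent to the evolution law for $J$ of \citet{Gerosa15}, before precession averaging.
Dividing it by $L=m_1m_2/v$ and integrating by parts gives
\begin{equation}
(1-q)\,m_1m_2\,[x_1(0)-x_{1,r}]=\int v\,ds=v_rs_r-\left(v_0s_0+\int_{v_0}^{v_r}s\,dv\right).
\end{equation}
As $|s|\le S_1S_2$, the term in parentheses has magnitude at most $v_rS_1S_2$.
Division by $(1-q)m_1m_2S_1$ gives Equation~(\ref{eq:tiltB}).
Hence $\theta_-\le\theta_1(0)\le\theta_+$.

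\medskip\noindent\emph{Step 3: the drift of $\uv J$.}
Write $\vc S=\vc S_1+\vc S_2$, $\vc W=\vc S_1\times\vc S_2$ and $c_i=(1+h\mu_i)^{-1}$.
A prime denotes $d/d\ln v=\gamma^{-1}d/dt$.
Up to the reference time, Equation~(\ref{eq:domain}) gives
\begin{equation}
h\ge2,\qquad 0<c_i\le\bar c_i<\frac13,\qquad J\ge(1-\sigma)L\ge\frac L2 .
\end{equation}
Eliminating $\vc L=\vc J-\vc S$ from Equation~(\ref{eq:eom}), we obtain
\begin{equation}
c_1\dot{\vc S}_1=\omega[\vc J\times\vc S_1+(1-c_1)\vc W],\qquad
c_2\dot{\vc S}_2=\omega[\vc J\times\vc S_2-(1-c_2)\vc W].
\end{equation}
Their sum expresses $\vc J\times\vc S$ through the derivatives of the spins.
From $\vc J'=-\vc L$ we have $\uv J'=-\vc J\times(\vc J\times\vc S)/J^3$, and therefore
\begin{equation}
\uv J'=-\sum_{i=1}^2\vc u_i\times\vc S_i'-(c_1-c_2)\frac{\vc J\times\vc W}{J^3},\qquad
\vc u_i=\frac{\gamma c_i}{\omega}\frac{\vc J}{J^3}=\frac{64}{5}m_1m_2fv^2c_i\frac{\vc J}{J^3}.
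\label{eq:drift}
\end{equation}
The last term of $\uv J'$ has norm at most $\chi_1\chi_2v^2/[3(1-\sigma)^2]$.
Its integral over $\ln v$ is thus at most $\chi_1\chi_2v_r^2/[6(1-\sigma)^2]$.

We integrate the other terms by parts, which requires a bound on $\vc u_i'$.
Equation~(\ref{eq:ecc}) gives $-3<(\ln f)'\le0$, so $|(\ln fv^2)'|\le2$.
Next, $|(\ln c_i)'|\le|h'|/h\le1/2$.
The derivative of the map $\vc J\mapsto\vc J/J^3$ has operator norm $2/J^3$, so $|(\vc J/J^3)'|\le2L/J^3\le4/J^2$.
Together with Equation~(\ref{eq:edecay}), these give
\begin{equation}
|\vc u_i'|\le\frac{13}{2}|\vc u_i|,\qquad
|\vc u_i|\le\frac{64\,\bar c_i\,g(v)}{5m_1m_2(1-\sigma)^2},\qquad
g(v)=v^4+\frac78v_0^4\left(\frac{v_0}{v}\right)^{2/3}.
\end{equation}
The two boundary terms and the remaining integral then yield
\begin{equation}
\left|\sum_i\int\vc u_i\times\vc S_i'\,d\ln v\right|
\le\frac{64\lambda}{5(1-\sigma)^2}\left[g(v_0)+g(v_r)+\frac{13}{2}\int_{v_0}^{v_r}g\,\frac{dv}{v}\right].
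\end{equation}
The square bracket is at most
\begin{equation}
v_0^4+v_r^4+\frac{13}{8}(v_r^4-v_0^4)+\frac78\left(2+\frac{39}{4}\right)v_0^4\le\frac{21}{8}(v_r^4+4v_0^4).
\end{equation}
Since $(64/5)(21/8)<34$ and $v_0\le v_+$, we conclude that $|\uv J_r-\uv J_0|\le2\sin(D/2)$.
That is, $\angle(\uv J_0,\uv J_r)\le D$.
We have not averaged over precession or nutation, so the bound also holds across nutational resonances.

\medskip\noindent\emph{Step 4: geometry at $t=0$.}
Because $S_1/L_0=\chi_1v_0/q$, the angle between $\vc S_1$ and $\vc L+\vc S_1$ is $A(\theta_1(0),v_0)$.
For $\chi_1v/q<1$, the function $A$ increases with $\theta$ and does not increase with $v$.
By Steps 1 and 2, this angle lies between $A(\theta_-,v_+)$ and $A(\theta_+,v_-)$.
Adding $\vc S_2$ turns $\vc L+\vc S_1$ through at most $\arcsin[S_2/(L_0-S_1)]\le\zeta$.
Replacing $\uv J_0$ by $\uv J_r$ changes the angle by at most $D$, and replacing $\vc S_1(0)$ by $\vc k$ changes it by at most $\beta$.
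The triangle inequality on the sphere now gives Equation~(\ref{eq:cone}).

\subsection{Screening with the cone}\label{sec:screen}

Let $\iota_{\rm I}$ and $\iota_{\rm II}$ be the inclinations of $\vc k$ and $\uv J_r$ to the common line of sight.
Let $\Delta\psi$ be the difference of their position angles on the sky.
Rotating a source by $\pi$ about the line of sight leaves its strain unchanged, so the data allow two values of $\vartheta$:
\begin{equation}
\cos\vartheta_{a,b}=\cos\iota_{\rm I}\cos\iota_{\rm II}\pm\sin\iota_{\rm I}\sin\iota_{\rm II}\cos\Delta\psi .
\end{equation}
Whatever the position angles, both obey
\begin{equation}
|\iota_{\rm I}-\iota_{\rm II}|\le\vartheta_{a,b}\le\min\{\iota_{\rm I}+\iota_{\rm II},\,2\pi-\iota_{\rm I}-\iota_{\rm II}\}.
\label{eq:incl}
\end{equation}

We mark estimates with a tilde and treat each choice of the remnant within the second binary as a separate trial.
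For a tolerated loss $\alpha$, let $w$ be an error bar such that a true HTM satisfies
\begin{equation}
\min_{n=a,b}|\tilde\vartheta_n-\vartheta|+\max\left\{|\tilde\Theta_{\min}-\Theta_{\min}|,\,|\tilde\Theta_{\max}-\Theta_{\max}|\right\}\le w
\label{eq:cover}
\end{equation}
with probability at least $1-\alpha$.
The errors need not be Gaussian, and $w$ may differ from pair to pair.
The \emph{cone test} keeps a pair if $\tilde\vartheta_a$ or $\tilde\vartheta_b$ falls in the window $[\tilde\Theta_{\min}-w,\tilde\Theta_{\max}+w]$.
We call the half-width of this window the tolerance, $\mathcal T=\tilde\delta+w$.
Where Equation~(\ref{eq:domain}) fails, we take $[\Theta_{\min},\Theta_{\max}]=[0,\pi]$.

Now take any existing search.
Its completeness $C$ is the probability of keeping a true HTM.
Its false-alarm probability $F(C)$ is the probability of keeping an unrelated pair at the same threshold.
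Among the unrelated pairs that it keeps, let $(K/2)\sin\vartheta$ bound the density of each of $\tilde\vartheta_a$ and $\tilde\vartheta_b$, conditional on the window.
We have $K=1$ if either estimated axis is isotropic and independent of the other axis, the sky position and the window.
Selection that favors some inclinations can make $K$ larger.

\medskip\noindent\textbf{Result 2.}
\emph{Run the existing search at completeness $C+\alpha$ and then apply the cone test. The combined search has completeness at least $C$ and false-alarm probability}
\begin{equation}
F_{\rm cone}\le\big\langle\min\{1,\,2K\mathcal T\}\big\rangle\,F(C+\alpha),
\label{eq:gain}
\end{equation}
\emph{where the average is over the unrelated pairs kept by the existing search.}

\medskip
For the proof, note that a true HTM obeying Equation~(\ref{eq:cover}) passes the test by Result 1.
The completeness therefore falls by at most $\alpha$.
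For an unrelated pair, condition on acceptance and on the window.
The window has length $2\mathcal T$ and each angle has density at most $K/2$, so each falls inside with probability at most $K\mathcal T$.
Adding the two probabilities and averaging gives Equation~(\ref{eq:gain}).

\subsection{Joint Bayesian analyses}\label{sec:bayes}

The JPE prior $\pi_5$ of \citet{Gao24,Gao26} shares five quantities between the events and leaves their orientations independent.
We take those orientations to be isotropic and define
\begin{equation}
\pi_6=\mathcal R\,\pi_5,\qquad
\mathcal R=\frac{\sum_{n=a,b}\mathbf 1(\Theta_{\min}\le\vartheta_n\le\Theta_{\max})}{\cos\Theta_{\min}-\cos\Theta_{\max}}.
\end{equation}
Averaged over the orientation of the first source, each indicator equals half of the denominator.
Hence $\pi_6$ is normalized, and it leaves the prior of the second merger unchanged.
If $Z_5$ and $Z_6$ are the corresponding evidences, then
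\begin{equation}
Z_6/Z_5=\langle\mathcal R\rangle_{\rm JPE},
\label{eq:reweight}
\end{equation}
where the average is over the posterior obtained with $\pi_5$.
The evidence for unrelated events is unchanged, so this ratio multiplies the Bayes factor.
It can be estimated from existing JPE samples.

\medskip\noindent\textbf{Result 3.}
\emph{Suppose that Equation~(\ref{eq:cover}) holds with probability at least $1-\alpha$ for data drawn from $\pi_6$.
Let $p=2K\langle\mathcal T\rangle$, with $K$ and the average now referring to data drawn from $\pi_5$.
If $p\le1-\alpha$, the mean increase of the log Bayes factor for HTMs drawn from $\pi_6$ obeys}
\begin{equation}
\left\langle\ln\frac{Z_6}{Z_5}\right\rangle\ge(1-\alpha)\ln\frac{1-\alpha}{p}+\alpha\ln\frac{\alpha}{1-p}.
\label{eq:kl}
\end{equation}

The left side is the Kullback--Leibler divergence between the data distributions $Z_6$ and $Z_5$.
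By the log-sum inequality, it cannot increase when the data are replaced by the outcome of the cone test.
That test is passed with probability $P_6\ge1-\alpha$ under $Z_6$.
By the argument for Result 2, it is passed with probability $P_5\le p$ under $Z_5$.
For $P_6\ge P_5$, the divergence of the two outcomes increases with $P_6$ and decreases with $P_5$, which proves Equation~(\ref{eq:kl}).
The proof applies equally to any other prior supported on the cone.

\section{Results}

We first evaluate the width of the cone.
Take $m_1=20\,M_\odot$, $m_2=10\,M_\odot$, $\chi_1=0.7$, $\tau=1$ yr and $\theta_1=\theta_2=\theta_{12}=\pi/2$.
We use $v_r=0.15$, which corresponds to about 7 Hz in the source frame.
Equation~(\ref{eq:vpm}) gives $v_-\simeq0.028$ and $v_+\simeq0.066$, and this range contributes $0.026$ to the half-width.
For a nonspinning tertiary, the only other dynamical term is $D\simeq0.009$, so $\delta\simeq0.035+\beta$.
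For $\chi_2=0.2$, the tilt interval contributes $0.030$, while $\zeta\simeq0.007$ and $D\simeq0.011$, so $\delta\simeq0.074+\beta$.
With $\beta=0.02$, $K=1$ and negligible measurement errors, the cone test removes at least $88\%$ and $81\%$ of the false pairs in the two cases.

Next, we compare with the best possible five-parameter test.
Our benchmark is a class of pairs with fixed Gaussian measurement covariances.
The mismatch $\vc\Delta$ in the five shared quantities is distributed as $\mathcal N(0,\Sigma)$ for true HTMs.
For unrelated pairs, we take its density to be a constant $n_0$, as is appropriate when the errors are small compared with the spread of the population.
By the Neyman--Pearson lemma, the optimal test based on $\vc\Delta$ accepts when $\vc\Delta^{T}\Sigma^{-1}\vc\Delta\le Q_C$.
Here $Q_C$ is the $C$-quantile of the $\chi^2$ distribution with five degrees of freedom.
The volume of this ellipsoid gives
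\begin{equation}
F_5(C)=\frac{8\pi^2}{15}\,n_0\sqrt{\det\Sigma}\;Q_C^{5/2}.
\end{equation}
At fixed covariances, the Bhattacharyya screen is a function of $\vc\Delta$, so its false-alarm probability is at least $F_5(C)$.
Result 2, with a common tolerance $\mathcal T$, gives
\begin{equation}
\frac{F_{\rm cone}}{F_5(C)}\le2K\mathcal T\left(\frac{Q_{C+\alpha}}{Q_C}\right)^{5/2}.
\label{eq:ratio}
\end{equation}
If all errors scale inversely with the signal-to-noise ratio $\rho$, then $F_5\propto\rho^{-5}$.
Our bound on $F_{\rm cone}$ instead falls as $\rho^{-6}$ until $w$ becomes comparable to $\delta$.

For the completeness $C=0.70$ found by \citet{Gao24} and for $\alpha=0.05$, the quantiles are $Q_{0.70}=6.064$ and $Q_{0.75}=6.626$.
The ratio in Equation~(\ref{eq:ratio}) is then below $2.5K\mathcal T$.
The cone test thus beats every test based on $\vc\Delta$ whenever $K\mathcal T\le0.4$.
Alternatively, the threshold can be raised to $Q_C(2K\mathcal T)^{-2/5}$ without exceeding the original false-alarm probability.
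The completeness is then at least the $\chi^2$ probability below that threshold, minus $\alpha$.
Table~\ref{tab:gain} lists both forms of the gain.

\begin{deluxetable*}{cccc}
\tablecaption{Guaranteed Gains for $K=1$ and $\alpha=0.05$\label{tab:gain}}
\tablewidth{0pt}
\tablehead{\colhead{Tolerance $\mathcal T$} & \colhead{$F_{\rm cone}/F_5$ at $70\%$ completeness} & \colhead{Completeness at $F_5(0.70)$} & \colhead{Mean gain in log Bayes factor}}
\startdata
0.25 & $\le0.63$ & $\ge79\%$ & $\ge0.49$\\
0.15 & $\le0.38$ & $\ge86\%$ & $\ge0.96$\\
0.10 & $\le0.25$ & $\ge90\%$ & $\ge1.34$
\enddata
\tablecomments{The two middle columns refer to the Gaussian benchmark. The last column is Equation~(\ref{eq:kl}).}
\end{deluxetable*}

We now turn to the false-positive pair in Table 2 of \citet{Gao24}.
It passed their screen, and JPE gave it a log Bayes factor of $7.8$ in favor of association.
The first binary has a total mass of $32.6\,M_\odot$, and we identify its remnant with the primary of the second.
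That binary has $(m_1,m_2)=(31.8,29.1)\,M_\odot$, $(\chi_1,\chi_2)=(0.44,0.04)$ and $(\theta_1,\theta_2)=(0.5,1.4)$.
Allowing for the rounding of these entries, Equation~(\ref{eq:tiltA}) gives $\cos\theta_+>0.768$, so $\theta_+<0.70$.
The observed delay of $4.04\times10^7$ s and a redshift below 2 give $v_+<0.08$ and $\zeta<0.004$.
The reference frequency is not stated, but $D<0.071$ for every $v_r\le1/3$.
Since $A(\theta,v)\le\theta$, an HTM would need
\begin{equation}
\vartheta<0.78+\beta .
\end{equation}

The listed inclinations of the two total angular momenta are $2.9$ and $1.4$.
We take $\vc k$ along the first of these, so that $\beta$ here also covers its small offset from the remnant spin.
Equation~(\ref{eq:incl}) gives $\vartheta\ge1.4$ after rounding is allowed for.
The pair therefore misses the cone by more than $0.62-\beta$, for any polarization angles.
This statement concerns the injected parameters. Its statistical significance depends on $w$, which the table does not provide.

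The pair injected as a true HTM in the same table also lies off the cone.
For $v_r\le1/4$, the same calculation gives $\Theta_{\min}>1.4-\beta$, while its inclinations of $2.5$ and $2.7$ give $\vartheta<1.2$.
This is expected, because that construction passes on the magnitude of the remnant spin but not its direction.
Mock HTMs must inherit the full spin vector before they can be used to calibrate the cone test.

The condition also makes a prediction for the candidate of \citet{Gao26}.
Their central values are $m_1\simeq19.4\,M_\odot$, $m_2\simeq11\,M_\odot$ and $\chi_{\rm eff}\simeq0.4$.
If $\chi_1=0.7$ and $\chi_2\le0.3$, Equation~(\ref{eq:tiltA}) gives $\cos\theta_+\ge0.65$.
The axes of the two mergers should then agree to within roughly $50^\circ$.
Both signals are weak, so a test would need the full posteriors and Equation~(\ref{eq:reweight}).

\section{Summary and discussion}

The two mergers of an HTM are linked by the direction of the remnant spin, in addition to the five quantities used so far.
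We have expressed this link as a cone whose limits are given in closed form and hold without a measurement of the eccentricity.
The cone test can follow any existing search, and the matching correction to JPE is a reweighting of posterior samples.
When the orientations are measured well enough, the combined search does better than the Neyman--Pearson limit for the five shared quantities.

Such gains matter because the prior odds of a given pair fall as the catalog grows, as is well known for lensing \citep[e.g.,][]{Barsode26}.
Ten HTMs among $10^4$ events correspond to prior odds of about $2\times10^{-7}$ per pair, rather than the $10^{-3}$ adopted by \citet{Gao24}.
Their true-positive log Bayes factor of $14.5$ then gives log odds of only about $-0.9$.

Finally, we note the limits of this work.
We have not simulated a catalog, and Table~\ref{tab:gain} is conditional on $K$ and $\mathcal T$.
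It is not a forecast for a particular network, and poorly measured pairs will gain little.
The cone also widens when the masses are nearly equal and the tertiary spins rapidly.
Result 1 is exact for the orbit-averaged equations, but it does not bound higher post-Newtonian terms.
Nor does it bound the error of orbit averaging, which needs care at high eccentricity \citep{Fumagalli23,Heinze26}.
A fourth body or a gas torque that reorients the orbit between the mergers would break the condition.
For a pair whose association is otherwise secure, a violation could therefore reveal such a perturbation.

The tolerance can be reduced in two ways.
Equation~(\ref{eq:cover}) is needed only for true HTMs, so the angles may be estimated from the joint fit, in which the distance and the remnant spin magnitude are shared.
A measured eccentricity of the second merger would also narrow $[v_-,v_+]$ and allow Equation~(\ref{eq:eom}) to be integrated back to a smaller $v_r$.
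Results 2 and 3 apply unchanged to any narrower interval that is valid.

\end{document}
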